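\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp decay for $L^p$ bounds on wave operators]{The sharp decay condition for the $L^p$ boundedness of wave operators in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave operators of $H=-\Delta+V$ on $\R^2$ for bounded real potentials with $V(x)=o(|x|^{-2})$. With no assumption at zero energy, they are bounded on $L^p(\R^2)$ for $1<p\le2$. They are bounded for $2<p<\infty$ exactly when no solution of $H\psi=0$ decays at the p-wave rate. The decay condition is sharp: for some $V=O(\la x\ra^{-2})$ the wave operators are unbounded for every $p\neq2$. We also determine when they are bounded on $L^1$ and on $L^\infty$ if $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>2$. The classification was previously known for $\beta>8$.
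\end{abstract}

\maketitle

\section{Introduction}

Consider $H_0=-\Delta$ and $H=-\Delta+V$ on $L^2(\R^2)$, where $V$ is real and $|V(x)|\les\la x\ra^{-\beta}$ with $\beta\ge2$. By short-range scattering theory, \cite{Ag,Yaf}, $H$ has no positive eigenvalues, and the wave operators
$$W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$$
are isometries onto the absolutely continuous subspace of $H$. We call them bounded on $L^p$ if $\|W_\pm u\|_p\les\|u\|_p$ for $u\in L^2\cap L^p$. Such bounds transfer estimates from $H_0$ to $H$ through the identity
\begin{equation}\label{intertwine}
f(H)P_{ac}(H)=W_\pm f(H_0)W_\pm^*.
\end{equation}

The $L^p$ theory began with Yajima's work in dimensions $n\ge3$, \cite{Y95}; see \cite{Bec,BS} for weaker hypotheses when $n=3$. In the plane the answer depends on the bounded solutions of $H\psi=0$. When $\beta>2$, a nonzero bounded solution is an \emph{s-wave resonance} if it has a nonzero limit at infinity, a \emph{p-wave resonance} if it tends to zero but is not in $L^2$, and an eigenfunction otherwise. Zero is \emph{regular} if there is no such solution.

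Boundedness for $1<p<\infty$ in the regular case is due to Yajima and Jensen--Yajima, \cite{Y99,JY}, for $\beta>6$. Erdo\u gan, Goldberg and Green, \cite{EGG}, obtained the same range when there is only an s-wave resonance ($\beta>6$) or only an eigenvalue ($\beta>12$). Yajima, \cite{Y22}, treated all obstructions when $\la x\ra^{8+\eps}V\in L^1$ and $\la x\ra^2V\in L^{4/3}$, and showed that a p-wave resonance cuts the range down to $1<p\le2$. Recently Cheng, Miao and Yao, \cite{CMY}, settled the endpoints $p=1,\infty$ and reproved Yajima's bounds for $\beta>8$. They need only $\beta>6$ if zero is regular or there is only an s-wave resonance.

These results rest on expansions of the resolvent at zero energy, \cite{JN}, which consume many powers of decay, whereas scaling singles out $\beta=2$. For the exact inverse square potential see \cite{MSZ}, and for unboundedness in one dimension when $\beta<2$ see \cite{HT}. We show that the theory extends all the way to the scaling threshold, and that it breaks down there.

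For $k=1,2$ let
$$\cN_k=\{\psi:\ H\psi=0,\ \ |\psi(x)|\les_\eps\la x\ra^{-k+\eps}\text{ for every }\eps>0\}.$$
If $\beta>2$, then $\cN_2$ is the zero energy eigenspace and $\cN_1\setminus\cN_2$ is the set of p-wave resonances; see Section~\ref{sec:end}.

\begin{theorem}\label{thm:main}
Assume that $V$ is real and bounded, and that $|x|^2V(x)\to0$ as $|x|\to\infty$.
\begin{enumerate}[i)]
\item The wave operators are bounded on $L^p(\R^2)$ for all $1<p\le2$.
\item If $\cN_1=\cN_2$, they are bounded on $L^p(\R^2)$ for all $2<p<\infty$.
\item If $\cN_1\ne\cN_2$, they are unbounded on $L^p(\R^2)$ for all $2<p\le\infty$.
\end{enumerate}
\end{theorem}

In particular both parts of the main theorem of \cite{EGG} hold for every $\beta>2$. The potential in Theorem~\ref{thm:main} need not be integrable, and $H$ may have infinitely many negative eigenvalues. In case ii), \eqref{intertwine} gives $\|e^{itH}P_{ac}(H)\|_{L^{p'}\to L^p}\les|t|^{-1+2/p}$ for $2\le p<\infty$.

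At this level of decay it is the rate of $\psi$ that matters, rather than square integrability. For example, $\psi=x_1\la x\ra^{-2}/\log(2+|x|^2)$ is an eigenfunction for $V=\Delta\psi/\psi=O(|x|^{-2}/\log|x|)$, and this potential falls under iii).

No part of the range survives if $o$ is replaced by $O$.

\begin{theorem}\label{thm:sharp}
There is a real radial potential with $|V(x)|\les\la x\ra^{-2}$ whose wave operators are unbounded on $L^p(\R^2)$ for every $p\in[1,\infty]\setminus\{2\}$.
\end{theorem}

Our last result extends the endpoint classification of \cite{CMY} to all $\beta>2$.

\begin{theorem}\label{thm:end}
Assume that $V$ is real and $|V(x)|\les\la x\ra^{-\beta}$ for some $\beta>2$.
\begin{enumerate}[i)]
\item The wave operators are bounded on $L^1(\R^2)$ if and only if there is an s-wave resonance and no p-wave resonance.
\item They are bounded on $L^\infty(\R^2)$ if and only if, in addition, every zero energy eigenfunction is integrable.
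\end{enumerate}
\end{theorem}

Integrability of an eigenfunction $\psi$ is equivalent to the condition $\int x_1x_2V\psi=\int(x_1^2-x_2^2)V\psi=0$ of \cite{CMY}. Thus the classification for $1\le p\le\infty$ holds for $\beta>2$ and fails for $\beta=2$. We do not treat the local singularities allowed in \cite{Y22} or the weak type substitutes of \cite{CMY}, nor do we classify the endpoints when $V$ is merely $o(|x|^{-2})$.

Since $W_+u=\overline{W_-\bar u}$, we work with $W=W_-$. Write $R_V(\lambda)=(H-\lambda^2-i0)^{-1}$ and $R_0(\lambda)=(H_0-\lambda^2-i0)^{-1}$. Fix $\sigma=\frac34$ and let $L^{2,s}=\la x\ra^{-s}L^2$. Agmon's limiting absorption principle, \cite{Ag}, states that these resolvents are norm continuous in $\lambda>0$ as operators from $L^{2,\sigma}$ to $L^{2,-\sigma}$. Let $\Pi(\lambda)$ have kernel $\frac\lambda{2\pi}J_0(\lambda|x-y|)$, so that $\int_0^\infty m(\lambda)\Pi(\lambda)\,d\lambda=m(|D|)$. For $\hat u\in C_c^\infty(\R^2\setminus\{0\})$ one has the stationary representation, \cite{Yaf},
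\begin{equation}\label{stat}
Wu=u-\int_0^\infty R_V(\lambda)V\Pi(\lambda)u\,d\lambda .
\end{equation}
We make no expansion at zero energy. Instead we rescale each dyadic frequency to one and prove a limiting absorption principle that is uniform in the scale, whatever the obstruction. A Wiener type lemma converts it into regularity in $\lambda$.

Section~\ref{sec:res} contains these resolvent estimates. In Section~\ref{sec:sum} we sum over frequencies, and in Section~\ref{sec:main} we prove Theorem~\ref{thm:main}. Theorems~\ref{thm:sharp} and \ref{thm:end} are proved in Sections~\ref{sec:sharp} and \ref{sec:end}. The proofs of three technical lemmas are deferred to Section~\ref{sec:ests}.

\section{Resolvent estimates}\label{sec:res}

Except in Section~\ref{sec:sharp}, $V$ is as in Theorem~\ref{thm:main}. Let $B_R=\{|x|<R\}$, and fix a real radial $\theta\in C_c^\infty(B_2)$ with $\theta=1$ on $B_1$. For $\mu>0$ put
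$$\cD_\mu f(x)=f(\mu x),\qquad V_\mu(x)=\mu^{-2}V(x/\mu),\qquad H_\mu=-\Delta+V_\mu .$$
Let $W_\mu$ and $R_\mu(\lambda)$ be the wave operator and resolvent of $H_\mu$. Then $W\cD_\mu=\cD_\mu W_\mu$. Moreover $|V_\mu(x)|\les(\mu+|x|)^{-2}$, and $\sup_{|x|>\eps}|x|^2|V_\mu(x)|\to0$ as $\mu\to0$ for each $\eps>0$. By \emph{interior estimates} we mean the local $W^{2,r}$ estimates for the Laplacian and the resulting pointwise bounds. They apply to $H_\mu$ uniformly in $\mu$ away from the origin, and everywhere when $\mu\gtrsim1$.

We begin at zero energy, with a version of the weighted Fredholm theory of the Laplacian (compare \cite{McO}). Let $N$ have kernel $-\frac1{2\pi}\log|x-y|$. In complex notation this kernel equals $\sum_{l\ge0}n_l(x,y)$ for $|y|<|x|$, where
$$n_0=-\tfrac1{2\pi}\log|x|,\qquad n_l=\tfrac1{2\pi l}\Re (y/x)^l .$$
For $k\ge1$ let $N_k$ be obtained by subtracting $n_0+\dots+n_{k-1}$ from the kernel of $N$. Its kernel is $O((|y|/|x|)^k)$ for $|y|<|x|/2$, and $O\big((|y|/|x|)^{k-1}+|\log(|x-y|/|x|)|\big)$ elsewhere. Fix $1<r\le2$. H\"older's inequality on dyadic annuli gives
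\begin{equation}\label{multipole}
|N_kf(x)|\les|x|^{-a}\sup_{R>0}R^{2+a-2/r}\|f\|_{L^r(R<|y|<2R)},\qquad k-1<a<k.
\end{equation}
Let $\cY_a$ be the space normed by this supremum plus $\|f\|_{L^r(B_1)}$.

Suppose that $|w|\les\la x\ra^{-a}$ and $f=-\Delta w\in\cY_a$. Then $w-Nf$ is harmonic with at most logarithmic growth, so it is constant. By \eqref{multipole} and the decay of $w$, this constant and the terms $\int n_lf\,dy$ with $l<k$ all vanish. Hence
\begin{equation}\label{wN}
w=Nf=N_kf,\qquad \|\la x\ra^aw\|_\infty\les\|\Delta w\|_{\cY_a}.
\end{equation}

\begin{lemma}\label{lem:gap}
Let $k\in\{1,2\}$. If $H\psi=0$ and $|\psi|\les\la x\ra^{-a}$ for some $a>k-1$, then $\psi\in\cN_k$.
\end{lemma}

\begin{proof}
We may assume $a<k$. Let $a<b<k$ and $w=(1-\theta(x/R))\psi$. By \eqref{wN}, $w=N_kf-N_k(\one_{|x|>R}Vw)$, where $f$ is bounded and supported in an annulus. For large $R$, \eqref{multipole} shows that $N_k\one_{|x|>R}V$ has norm at most $\frac12$ on both $|x|^{-a}L^\infty$ and $|x|^{-b}L^\infty$. So $w$ is given by a Neumann series which converges in both spaces.
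\end{proof}

\begin{lemma}\label{lem:zero}
The space $\cN_1$ is finite dimensional. Let $0<a<1$, $1<r\le2$ and $\mu\le1$. Every $w\in H^2$ supported in $B_2$ can be written as
$$w=\psi(\cdot/\mu)+\rho,\qquad |\rho(x)|\les(\mu+|x|)^{-a}\|H_\mu w\|_r\quad(x\in\R^2),$$
where $\psi\in\cN_1$ depends linearly on $w$, and the constant is independent of $\mu$.
\end{lemma}

\begin{proof}
Let $\cX_a=\{w\in\la x\ra^{-a}L^\infty:\Delta w\in\cY_a\}$. By \eqref{multipole} and \eqref{wN}, $-\Delta$ is an isomorphism from $\cX_a$ onto $\{f\in\cY_a:\int f=0\}$. Multiplication by $V$ is compact from $\cX_a$ to $\cY_a$, since it is the norm limit of its truncations to balls. So $H:\cX_a\to\cY_a$ is Fredholm, and its kernel is $\cN_1$ by Lemma~\ref{lem:gap}. If $\Lambda$ is a bounded projection onto the kernel, then $\|\la x\ra^a(w-\Lambda w)\|_\infty\les\|Hw\|_{\cY_a}$. Apply this to $\cD_\mu w$, which is supported in $B_{2/\mu}$ and therefore satisfies $\|H\cD_\mu w\|_{\cY_a}\les\mu^{-a}\|H_\mu w\|_r$.
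\end{proof}

Fix a norm $\|\cdot\|$ on $\cN_1$. By finite dimensionality there is a dyadic $\mu_1\le1$ such that
\begin{equation}\label{findim}
\|\psi\|\les\|\psi\|_{L^2(B_{1/\mu})}=\mu^{-1}\|\psi(\cdot/\mu)\|_{L^2(B_1)},\qquad\psi\in\cN_1,\quad\mu\le\mu_1.
\end{equation}
Let $J=[\frac14,4]$. The next estimate takes the place of the threshold expansions.

\begin{prop}\label{prop:lap}
The operators $R_\mu(\lambda):L^{2,\sigma}\to L^{2,-\sigma}$ are bounded uniformly in $\mu>0$ and $\lambda\in J$.
\end{prop}

\begin{proof}
For large $\mu$ the Born series converges, since $\la x\ra^{2\sigma}|V_\mu|\les\mu^{-1/2}$. For $\mu$ in a compact subset of $(0,\infty)$ the claim is Agmon's theorem. So if it fails, there are $\mu_n\to0$, $\lambda_n\to\lambda$ and $u_n=R_{\mu_n}(\lambda_n)f_n$ with $\|u_n\|_{L^{2,-\sigma}}=1$ and $\|f_n\|_{L^{2,\sigma}}\to0$. By interior estimates a subsequence converges in $H^2_{loc}(\R^2\setminus\{0\})$ to a solution $u$ of $-\Delta u=\lambda^2u$. We have
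$$(1-\theta)u_n=R_0(\lambda_n)\big[(1-\theta)(f_n-V_{\mu_n}u_n)+[\Delta,\theta]u_n\big],$$
and the bracket tends to $[\Delta,\theta]u$ in $L^{2,\sigma}$. Hence $(1-\theta)u_n\to(1-\theta)u$ in $L^{2,-\sigma}$, and $u$ is outgoing. Its flux vanishes, because
$$\Im\int_{|x|=3}\bar u_n\,\partial_ru_n=-\Im\int_{B_3}\bar u_nf_n\to0 .$$
By Rellich's uniqueness theorem and analyticity, $u=0$.

Thus the mass of $u_n$ concentrates at the origin. The functions $w_n=\theta u_n$ satisfy
$$\|w_n\|_2\to1,\qquad\|w_n\|_{3/2}\to0,\qquad\|(H_{\mu_n}-\lambda_n^2)w_n\|_2\to0.$$
Consequently $\la H_{\mu_n}w_n,w_n\ra\to\lambda^2$ and $\|H_{\mu_n}w_n\|_{3/2}\to0$. Decompose $w_n$ by Lemma~\ref{lem:zero} with $a=\frac12$ and $r=\frac32$. Since $w_n$ has compact support, $H_{\mu_n}w_n$ is orthogonal to all zero energy solutions of $H_{\mu_n}$. Therefore
$$|\la H_{\mu_n}w_n,w_n\ra|=|\la H_{\mu_n}w_n,\rho_n\ra|\les\|H_{\mu_n}w_n\|_{3/2}^2\to0,$$
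a contradiction.
\end{proof}

The potentials $V_\mu$ are not uniformly bounded near the origin. We avoid them by comparing resolvents, as in the Kato--Birman theory. Put
$$G_\mu=(H_\mu-i)^{-1},\qquad E_\mu=G_\mu-G_0 ,$$
and let $\one_j$ be the indicator of the unit square centered at $j\in\Z^2$. The following is proved in Section~\ref{sec:ests}.

\begin{lemma}\label{lem:E}
There is $c>0$ such that, with $\beta=2$ and uniformly in $\mu>0$,
$$\|\one_jG_\mu\one_k\|_{2\to2}\les e^{-c|j-k|},\qquad\|\one_jE_\mu\one_k\|_{2\to2}\les\la j\ra^{-\beta}e^{-c|j-k|}.$$
If $|V|\les\la x\ra^{-\beta}$ with $\beta>2$, the same holds with this $\beta$ for $\mu\les1$.
\end{lemma}

In particular $E_\mu:L^{2,-\sigma}\to L^{2,2-\sigma}$ is uniformly bounded. For $\mu\ge0$, the boundary value of $(G_\mu-(z-i)^{-1})^{-1}$ at $z=\lambda^2+i0$ is
$$A_\mu(\lambda)=-(\lambda^2-i)(H_\mu-i)R_\mu(\lambda)=-(\lambda^2-i)-(\lambda^2-i)^2R_\mu(\lambda).$$
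By the resolvent identity, $M_\mu(\lambda)=I+E_\mu A_0(\lambda)$ is invertible on $L^{2,\sigma}$, with $M_\mu^{-1}=I-E_\mu A_\mu$ and $A_\mu=A_0M_\mu^{-1}$. If $e\in L^{2,-\sigma}$ and $-\Delta e=\lambda^2e$, then $E_\mu e=-(\lambda^2-i)^{-1}G_\mu V_\mu e$, and so
\begin{equation}\label{RVe}
R_\mu(\lambda)V_\mu e=A_\mu(\lambda)E_\mu e=A_0(\lambda)M_\mu(\lambda)^{-1}E_\mu e .
\end{equation}
Fix a Schwartz function $\varphi$ with $\hat\varphi=1$ on $B_5$, and let $\varphi_z=\varphi(\cdot-z)$. Then $\Pi(\lambda)u=\int\varphi_z\,(\Pi(\lambda)u)(z)\,dz$ for $\lambda\in J$. From now on $\chi$ denotes any function in $C_c^\infty((\frac12,2))$. For Schwartz $u$, \eqref{stat} and \eqref{RVe} give
\begin{gather}\label{rep}
W_\mu\chi(|D|)u=\chi(|D|)u-\Omega[F_\mu]u,\qquad F_\mu(\lambda,z)=M_\mu(\lambda)^{-1}E_\mu\varphi_z,\\
\Omega[F]u=\int_J\int_{\R^2}A_0(\lambda)F(\lambda,z)\,(\Pi(\lambda)u)(z)\,\chi(\lambda)\,dz\,d\lambda .\nonumber
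\end{gather}

We measure $F_\mu$ in a Wiener algebra, in the spirit of \cite{Bec,BS}. Let $Z_\delta\subset L^1\cap L^2$ have norm $\sum_j\la j\ra^\delta\|\one_jf\|_2$. For a Banach space $X$, let $\cA^s(X)$ consist of the functions $F(\lambda)=\sum_{n\in\Z}e^{in\lambda}F_n$ on $J$, normed by the infimum of $\sum\la n\ra^s\|F_n\|_X$ over all such representations. Products are bounded in these norms, and $\cA^s(Z_\delta)$ is the weighted $\ell^1$ sum of the spaces $\cA^s(\one_jL^2)$.

For $\lambda$ near $J$ and $r=|x-y|$, the asymptotics of Bessel functions give
\begin{equation}\label{bessel}
R_0(\lambda)(x,y)=e^{i\lambda r}\omega(\lambda,r),\qquad\Pi(\lambda)(x,y)=\sum_\pm e^{\pm i\lambda r}\omega_\pm(\lambda,r),
\end{equation}
with $|\partial_\lambda^l\omega|\les r^{-1/2}$ and $|\partial_\lambda^l\omega_\pm|\les\la r\ra^{-1/2}$ for all $l$. Factoring out $e^{in\lambda}$, where $n$ is the integer part of $|j-k|$, we get $\|\one_jA_0\one_k\|_{\cA^s}\les\la j-k\ra^{s-1/2}$ for $0\le s\le1$. By Lemma~\ref{lem:E},
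\begin{equation}\label{Kblock}
\|\one_jE_\mu A_0\one_k\|_{\cA^s}\les\la j\ra^{-\beta}\la j-k\ra^{s-1/2}.
\end{equation}

\begin{prop}\label{prop:wiener}
Let $0\le s<\frac12$. For all small $\delta>0$, multiplication by $M_\mu(\lambda)^{-1}$ is bounded on $\cA^s(Z_\delta)$ uniformly in $\mu>0$. If $\beta>2$, this also holds for $s=\frac12$, uniformly in $\mu\les1$.
\end{prop}

\begin{proof}
Write $K=E_\mu A_0$ and $s'=s+\delta$. In both cases, for small $\delta$,
\begin{equation}\label{schur}
\sum_j\la j\ra^{\delta-\beta}\la j-k\ra^{s'-1/2}\les\la k\ra^\delta .
\end{equation}
By \eqref{Kblock}, $K(\lambda)$ maps $Z_\delta$ into $Z_\delta\cap L^{2,\sigma}$. Also $L^{2,2-\sigma}\subset Z_\delta$ for $\delta<\frac14$. So by Proposition~\ref{prop:lap}, $M_\mu^{-1}=I-K+E_\mu A_\mu K$ is bounded on $Z_\delta$, uniformly in $\mu$ and $\lambda\in J$.

Let $\lambda_0\in J$ and $\eta_h(\lambda)=\eta((\lambda-\lambda_0)/h)$, where $\eta\in C_c^\infty$ equals one on $[-1,1]$. The $\cA^s$ norm of $\eta_h(\lambda)(e^{in\lambda}-e^{in\lambda_0})$ is $O(|n|h^{1-s})$ if $|n|h\le1$ and $O(|n|^s)$ otherwise. In both cases it is $O(h^\delta\la n\ra^{s'})$. By \eqref{Kblock} with exponent $s'$ and \eqref{schur}, multiplication by $\eta_h(K-K(\lambda_0))$ has norm $O(h^\delta)$ on $\cA^s(Z_\delta)$. For $|\lambda-\lambda_0|\le h$,
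$$M_\mu(\lambda)^{-1}=\big[I+M_\mu(\lambda_0)^{-1}\eta_h(\lambda)(K(\lambda)-K(\lambda_0))\big]^{-1}M_\mu(\lambda_0)^{-1}.$$
For a small $h$ independent of $\mu$ and $\lambda_0$, the right side is a convergent Neumann series on $\cA^s(Z_\delta)$. A smooth partition of unity on $J$ completes the proof.
\end{proof}

\section{Summation over frequencies}\label{sec:sum}

The dyadic pieces \eqref{rep} need not tend to zero with $\mu$, so they cannot be summed by the triangle inequality. For a family of operators $(T_\mu)_{\mu\in2^\Z}$, let $[T_\mu]_p$ be the supremum of the $L^p$ operator norms of $\sum\cD_\mu T_\mu\cD_\mu^{-1}$ over finite sets of $\mu$. Let $Q=\tilde\chi(|D|)$, where $\tilde\chi\in C_c^\infty((0,\infty))$ equals one on $J$. In this section we prove the following.

\begin{prop}\label{prop:sum}
Let $1<p<\infty$. Then $[QW_\mu\chi(|D|)]_p<\infty$, and the operators $L_\mu=(I-Q)W_\mu\chi(|D|)$ are uniformly bounded from $L^p$ to $L^q$ for $1<q\le2$.
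\end{prop}

We use two standard facts, whose proofs are recalled in Section~\ref{sec:ests}. See \cite{Car,See} for sharper forms of the first. The second is an interpolation argument of Bourgain, \cite{Bou}.

\begin{lemma}\label{lem:sum}
\begin{enumerate}[i)]
\item Suppose the $m_\mu$ are supported in a fixed annulus, $|m_\mu|\les1$, and $\int|\check m_\mu|\la x\ra^\eps dx\le B$, where $\eps>0$ and $B\ge1$. Then $[m_\mu(D)]_p\les B^{|1-2/p|}$ for $1<p<\infty$.
\item If the $T_\mu$ are uniformly bounded from $L^p$ to $L^q$ for each pair $p,q$ in an open subinterval of $(1,\infty)$, then $[T_\mu]_p<\infty$ for $p$ in that interval.
\end{enumerate}
\end{lemma}

We also use the operator
\begin{equation}\label{K}
\begin{split}
\cK u(x)&=\int_0^\infty R_0(\lambda)(x,0)\,(\Pi(\lambda)u)(0)\,d\lambda\\
&=-\frac1{4\pi^2}\int_{\R^2}\frac{u(w)\,dw}{|x|^2-|w|^2+i0}
\end{split}
\end{equation}
of Cornean, Michelangeli and Yajima. It commutes with dilations. It is a Hilbert transform in the variable $|x|^2$, and so is bounded on $L^p$ for $1<p<\infty$. See \cite{CoMY} and \cite[Section~2]{Y22}, where wave operators are written as superpositions of translates of $\cK$.

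Put $\chi_n(\lambda)=e^{in\lambda}(\lambda^2-i)\chi(\lambda)$. By \eqref{bessel} and integration by parts, the convolution kernel of $\chi_n(|D|)$ is
\begin{equation}\label{wavekernel}
O\big(\la x\ra^{-1/2}\la|x|-|n|\ra^{-3}\big).
\end{equation}

\begin{lemma}\label{lem:super}
Let $1<p<\infty$, $s>|\frac12-\frac1p|$ and $\delta>0$. For any family $(F_\mu)$,
$$[Q\Omega[F_\mu]]_p\les\sup_\mu\int\la z\ra^\delta\|F_\mu(\cdot,z)\|_{\cA^s(Z_\delta)}\,dz .$$
\end{lemma}

\begin{proof}
Normalize the right side to be one. Multiply $F_\mu$ by a cutoff supported in $J$ and equal to one on the support of $\chi$, and let $F_{\mu,n}(y,z)$ be the Fourier coefficients of the product, $y$ being the spatial variable. Let $\tau_y$ be translation by $y$, and $Q'=-(H_0-i)Q$. Then
$$Q\Omega[F_\mu]=\sum_n\iint F_{\mu,n}(y,z)\;Q'\tau_y\,\cK\,\chi_n(|D|)\tau_{-z}\;dy\,dz .$$
Restrict to $\la y\ra\approx R_1$, $\la z\ra\approx R_2$, $\la n\ra\approx R_3$, with $R_i$ dyadic. There $|F_{\mu,n}|$ has mass $O((R_1R_2)^{-\delta}R_3^{-s})$. After dividing by this bound, a finite sum over $\mu$ is an average, with respect to a product of probability measures, of operators $\sum_\mu a_\mu\cK b_\mu$. Here $a_\mu$ and $b_\mu$ are the rescalings of $c_\mu Q'\tau_{y_\mu}$ and $\chi_{n_\mu}(|D|)\tau_{-z_\mu}$, with $|c_\mu|\le1$ and $(y_\mu,z_\mu,n_\mu)$ in the given range. For independent random signs $\epsilon_\mu$,
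$$\sum_\mu a_\mu\cK b_\mu=\mathbb E\Big(\sum_\mu\epsilon_\mu a_\mu\Big)\cK\Big(\sum_\nu\epsilon_\nu b_\nu\Big).$$
By Lemma~\ref{lem:sum} i) and \eqref{wavekernel}, this has norm $O\big((R_1R_2)^\eps R_3^{(1/2+\eps)|1-2/p|}\big)$ on $L^p$. For small $\eps$ the sum over $R_1,R_2,R_3$ converges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Fix $|\frac12-\frac1p|<s<\frac12$. Split the function in \eqref{rep} as $F_\mu=F_\mu'+F_\mu''$, where
$$F'_\mu=E_\mu\varphi_z,\qquad F''_\mu=-M_\mu^{-1}E_\mu A_0E_\mu\varphi_z .$$
By Lemma~\ref{lem:E},
\begin{equation}\label{Ephi}
\|\one_jE_\mu\varphi_z\|_2\les\la z\ra^{-\beta}\la j-z\ra^{-5},
\end{equation}
here with $\beta=2$. Together with \eqref{Kblock} and Proposition~\ref{prop:wiener}, this gives for small $\delta$
\begin{equation}\label{F2}
\int\la z\ra^\delta\|F_\mu''\|_{\cA^s(Z_\delta)}\,dz\les\int\la z\ra^{\delta-2}\sum_j\la j\ra^{\delta-2}\la j-z\ra^{s-1/2}\,dz\les1 .
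\end{equation}
So $[Q\Omega[F_\mu'']]_p<\infty$ by Lemma~\ref{lem:super}. Also $[\chi(|D|)]_p<\infty$ by Lemma~\ref{lem:sum}.

The bound \eqref{Ephi} for $F_\mu'$ is not integrable in $z$. Let $F_\mu^R$ be the restriction of $F'_\mu$ to $R\le\la z\ra<2R$, with $R$ dyadic. Lemma~\ref{lem:super} gives $[Q\Omega[F_\mu^R]]_q\les R^\eps$ for every $\eps>0$ and $1<q<\infty$. On $L^2$ we gain a power of $R$. Since $F_\mu^R$ is independent of $\lambda$,
$$Q\Omega[F_\mu^R]=i\int_{-\infty}^0Q'e^{itH_0}\,\mathbf F\,e^{-itH_0}\chi_0(|D|)\,dt,$$
where $\mathbf Fg=E_\mu(\varphi*(\one_{R\le\la z\ra<2R}\,g))$. By Lemma~\ref{lem:E}, $\|\la x\ra^\sigma\mathbf F\la x\ra^\sigma\|_{2\to2}\les R^{-1/2}$. We apply Kato's smoothing estimate $\|\la x\ra^{-\sigma}e^{-itH_0}g\|_{L^2_{t,x}}\les\|g\|_2$, valid for $\hat g$ supported in a fixed annulus, on both sides. This gives $\|Q\Omega[F_\mu^R]\|_{2\to2}\les R^{-1/2}$. Both input and output are localized in frequency, so $[Q\Omega[F^R_\mu]]_2\les R^{-1/2}$ by orthogonality. Interpolation yields $[Q\Omega[F_\mu^R]]_p\les R^{-c}$ with $c=c(p)>0$. Summing in $R$ proves the first claim.

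Next, $L_\mu=-(I-Q)\Omega[F_\mu]$. For $\lambda$ near the support of $\chi$, the symbol of $(I-Q)A_0(\lambda)$ is a constant plus a smooth symbol of order $-2$, and it is smooth in $\lambda$. Thus on the support of $\chi$ this operator is convolution with $(\lambda^2-i)\sum_me^{im\lambda}\nu_m$, where the measures $\nu_m$ have rapidly decreasing mass. Hence
$$L_\mu u=-\sum_{m,n}\nu_m*\int F_{\mu,n}(\cdot,z)\,(\chi_{m+n}(|D|)u)(z)\,dz .$$
By \eqref{wavekernel}, $\|\chi_n(|D|)u\|_\infty\les\la n\ra^s\|u\|_p$. So $F_\mu''$ contributes an operator bounded from $L^p$ to $L^1\cap L^2$, by \eqref{F2}. For $F_\mu'$ only $n=0$ occurs, and we use that $E_\mu:L^\infty\to L^q$ is uniformly bounded for $1<q\le2$, by Lemma~\ref{lem:E}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Choose $\chi\ge0$ with $\sum_{\mu\in2^\Z}\chi(\lambda/\mu)=1$ for $\lambda>0$. Then $W=\sum_\mu\cD_\mu W_\mu\chi(|D|)\cD_\mu^{-1}$ strongly on $L^2$.

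\begin{proof}[Proof of part i)]
For $1<p<2$ we have $[L_\mu]_p<\infty$ by Proposition~\ref{prop:sum} and Lemma~\ref{lem:sum} ii). The remaining terms $QW_\mu\chi(|D|)$ are summed in Proposition~\ref{prop:sum}.
\end{proof}

\begin{proof}[Proof of part ii)]
Fix $0<a<1$. Let $2<p<\infty$, $\|u\|_p=1$ and $v=W_\mu\chi(|D|)u$. By Proposition~\ref{prop:sum} and Bernstein's inequality, $\|Qv\|_\infty+\|L_\mu u\|_2\les1$. The function $H_\mu v$ has the same form as $v$, with $\lambda^2\chi$ in place of $\chi$. So $v$ and $H_\mu v$ are bounded in $L^2+L^\infty$. By interior estimates $v$, and hence $L_\mu u$, is uniformly bounded on $|x|\ge1$. If $\mu>\mu_1$ this holds on all of $\R^2$, and we set $L'_\mu=L_\mu$.

Let $\mu\le\mu_1$. Since $\|H_\mu(\theta v)\|_2\les1$, Lemma~\ref{lem:zero} gives $\theta v=\psi(\cdot/\mu)+\rho$ with $|\rho|\les|x|^{-a}$. Set $L_\mu'u=L_\mu u-\psi(\cdot/\mu)$, which is linear in $u$. On $B_1$ it equals $\rho-Qv$. By \eqref{findim}, $\|\psi\|\les\mu^{-1}$. Since $\cN_1=\cN_2$, it follows that $|\psi(x/\mu)|\les|x|^{-3/2}$ for $|x|\ge1$.

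Thus $L_\mu'$ is uniformly bounded from $L^p$ to $L^q$ for $2\le q<2/a$, and Lemma~\ref{lem:sum} gives $[L_\mu']_p<\infty$ for $2<p<2/a$. The orthogonal projection $P_0$ onto $\cN_2$ is bounded on $L^p$, since $\cN_2\subset L^p\cap L^{p'}$, and $P_0W=0$. Therefore
$$W=(I-P_0)\sum_\mu\cD_\mu\big(QW_\mu\chi(|D|)+L_\mu'\big)\cD_\mu^{-1}$$
is bounded on $L^p$. As $a$ is arbitrary, this covers all $2<p<\infty$.
\end{proof}

\begin{proof}[Proof of part iii)]
We first show that
\begin{equation}\label{odd}
\lim_{\mu\to0}\|W_\mu u-u\|_2=0\qquad\text{if $u$ is odd and }\hat u\in C_c^\infty(\R^2\setminus\{0\}).
\end{equation}
Let $\eta_L(x)=\eta(L^{-1}\log|x|)$, where $\eta$ is smooth, vanishes on $(-\infty,-2]$ and equals one on $[-1,\infty)$. The function $u_t=e^{-itH_0}u$ is odd. By nonstationary phase, $|x|^{-1}|u_t|+|\nabla u_t|\les\la t\ra^{-2}$ on $B_1$, and $\|\la x\ra^{-2}u_t\|_2\les\la t\ra^{-2}$. Since $W_\mu u=\lim_{t\to-\infty}e^{itH_\mu}\eta_Lu_t$,
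\begin{align*}
\|W_\mu u-\eta_Lu\|_2&\le\int_{-\infty}^0\big(\|[\Delta,\eta_L]u_t\|_2+\|V_\mu\eta_Lu_t\|_2\big)dt\\
&\les L^{-1/2}+\|\la x\ra^2V_\mu\eta_L\|_\infty .
\end{align*}
Letting $\mu\to0$ and then $L\to\infty$ proves \eqref{odd}.

Suppose that $W$ is bounded on $L^p$ for some $p>2$. By interpolation we may take $p<\infty$. Fix $\eps>0$ with $(1+\eps)p'<2$, and a real $\psi\in\cN_1\setminus\cN_2$. Then $|x|^{1-\eps}\psi\to0$ at infinity, while $|x|^{1+\eps}\psi$ is unbounded by Lemma~\ref{lem:gap}. Let $x_n$ maximize $|\psi(x)|\min(|x|^{1+\eps},n|x|^{1-\eps})$. The maxima tend to infinity, so $\mu_n=1/|x_n|\to0$. The functions $\psi_n=\psi(\cdot/\mu_n)/\psi(x_n)$ take the value one on the unit circle, and
$$H_{\mu_n}\psi_n=0,\qquad|\psi_n(x)|\le\max(|x|^{-1-\eps},|x|^{-1+\eps}).$$
A subsequence converges in $C^1_{loc}(\R^2\setminus\{0\})$, and in $L^{p'}(B_2)$, to a nonzero harmonic function with the same bound. The limit must be $\psi_\infty=b\cdot x/|x|^2$ with $b\ne0$.

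Take $u$ as in \eqref{odd} with $b\cdot\nabla u(0)\ne0$, and let $v_n=W_{\mu_n}u$. Then $v_n\to u$ and $H_{\mu_n}v_n=W_{\mu_n}H_0u\to-\Delta u$ in $L^2$. The second sequence is bounded in $L^p$, so it also converges weakly there. Passing to the limit in
$$\int(H_{\mu_n}v_n)\,\theta\psi_n=-\int v_n\,[\Delta,\theta]\psi_n$$
gives $\int\Delta u\,\theta\psi_\infty=\int u\,[\Delta,\theta]\psi_\infty$. But $\Delta(\theta\psi_\infty)=[\Delta,\theta]\psi_\infty+2\pi b\cdot\nabla\delta_0$. Hence $b\cdot\nabla u(0)=0$, a contradiction.
\end{proof}

\section{Inverse square decay}\label{sec:sharp}

In this section we assume only $|V|\les\la x\ra^{-2}$. We show that an $L^p$ bound for $W$ makes the scattering matrix a Fourier multiplier on the line. We then use narrow resonances to prescribe the scattering matrix along long arithmetic progressions.

Let $\Theta$ be a real spherical harmonic of degree $k$ with $\|\Theta\|_{L^2(S^1)}=1$, and let $e_\lambda(x)=J_k(\lambda|x|)\Theta(x/|x|)$. The operator $S=W_+^*W_-$ commutes with $H_0$. The diagonal entry of the scattering matrix at $\Theta$ is, \cite{Yaf},
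\begin{equation}\label{S}
S_\Theta(\lambda)=1-\pi i\,T_\Theta(\lambda),\qquad T_\Theta(\lambda)=\int V\big(e_\lambda-R_V(\lambda)Ve_\lambda\big)e_\lambda\,dx .
\end{equation}
We have $|S_\Theta|\le1$. By the limiting absorption principle, $S_\Theta(\lambda)$ is continuous in $\lambda>0$, and continuous in $V$ for the norm $\|\la x\ra^{3/2}V\|_\infty$.

\begin{lemma}\label{lem:transfer}
Let $m=(S_\Theta-1)\one_{(0,\infty)}$. If $W$ is bounded on $L^p(\R^2)$, $1\le p\le\infty$, then $|\la m(D)f,g\ra|\les\|f\|_p\|g\|_{p'}$ for $f,g\in C_c^\infty(\R)$.
\end{lemma}

\begin{proof}
Let $U_Rf(x)=|x|^{-1/2}f(|x|-R)\Theta(x/|x|)$. For large $R$ we have $\|U_Rf\|_p\|U_Rg\|_{p'}\les\|f\|_p\|g\|_{p'}$. So it suffices to show that
\begin{equation}\label{URlimit}
\la WU_Rf,U_Rg\ra\to\la f,g\ra+\la m(D)f,g\ra\qquad(R\to\infty).
\end{equation}
The $U_R$ are contractions on $L^2$. We may therefore assume that each of $\hat f,\hat g$ is smooth and compactly supported in one of the open half-lines.

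Suppose $\hat f$ is supported in $(0,\infty)$, and put
$$\Phi f=\frac{e^{i(2k+1)\pi/4}}{\sqrt{2\pi}}\int_0^\infty\hat f(\lambda)\,e_\lambda\,\lambda^{1/2}\,d\lambda .$$
The map $\Phi$ is an isometry. By the asymptotics of $J_k$, the difference $e^{-iR|D|}\Phi f-U_Rf$ tends to zero in $L^2(||x|-R|<C)$ for each $C$. Comparing norms, it tends to zero in $L^2(\R^2)$. For $\hat u\in C_c^\infty(\R^2\setminus\{0\})$, Cook's method and nonstationary phase give
$$\|(W_\pm-I)e^{\mp iR|D|}u\|_2\les\int_0^\infty(t+R)^{-2}\,dt\to0 .$$
Thus $(W_+-I)U_Rf\to0$. By conjugation, $(W_--I)U_Rf\to0$ if $\hat f$ is supported in $(-\infty,0)$.

If $f$ or $g$ has negative frequencies, the limit in \eqref{URlimit} is therefore $\la f,g\ra$, since $W_-^*W_-=I$. If both have positive frequencies, it is $\lim\la W_-U_Rf,W_+U_Rg\ra=\la S\Phi f,\Phi g\ra=\la S_\Theta(D)f,g\ra$.
\end{proof}

Now take $k=2$. For a bounded, compactly supported radial potential $U$, write $S^U$ for the corresponding $S_\Theta$. Let $y$ be the solution of
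$$-y''-r^{-1}y'+(4r^{-2}+U)y=\lambda^2y$$
that is regular at $r=0$. On an interval where $\lambda^2-U=q^2>0$ is constant, $y$ is a multiple of $\cos\alpha\,J_2(qr)-\sin\alpha\,Y_2(qr)$ for some angle $\alpha\in\R/\pi\Z$. Outside the support of $U$ the angle satisfies $S^U(\lambda)=e^{2i\alpha}$.

Let $F=ry'/y+2\in\R\cup\{\infty\}$. On such an interval, the Bessel recurrences and the behavior of $Y_1,Y_2$ at zero give
\begin{equation}\label{F}
F=qr\,\frac{\cos\alpha\,J_1(qr)-\sin\alpha\,Y_1(qr)}{\cos\alpha\,J_2(qr)-\sin\alpha\,Y_2(qr)}=\frac{q^2r^2}2+o(r^2)\qquad(r\to0).
\end{equation}
The asymptotics are uniform for $\alpha$ bounded away from $0$ in $\R/\pi\Z$. Let $j_1$ be the first positive zero of $J_1$.

\begin{lemma}\label{lem:wells}
Let $z_1,\dots,z_n$ have modulus one. There is a finite sum $U=-\sum_m b_m\one_{B_{r_m}}$, with $r_{m+1}\le r_m/2$ and $0\le b_m\le2j_1^2r_m^{-2}$, such that $|S^U(l)-z_l|<\frac14$ for $l=1,\dots,n$.
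\end{lemma}

\begin{proof}
Start from $U=0$. It suffices to show that one more well can give $S^U(m)$ any prescribed value of modulus one, while changing the other $S^U(l)$ arbitrarily little.

Suppose $U=-c\le0$ near the origin, and put $q_l^2=c+l^2$. Add $-b\one_{B_r}$ with $r$ small, and let $\alpha_l$ be the angle just outside $B_r$ at $\lambda=l$. Solving the equation outwards gives a homeomorphism from $\alpha_l\in\R/\pi\Z$ to the new value of $S^U(l)$ on the unit circle. This map does not depend on $r$ or $b$, and $\alpha_l=0$ gives the old value. So we must achieve $\alpha_m=\alpha$ for a given $\alpha\ne0$, with $\alpha_l\to0$ as $r\to0$ for $l\ne m$.

At radius $r$ and $\lambda=l$ we have $F=F_l=h(r^2(b+q_l^2))$, where $h(z^2)=zJ_1(z)/J_2(z)$. Note that $h(j_1^2)=0$ and $h'(j_1^2)=-\frac12$. By \eqref{F} and the inverse function theorem, we can choose $b=j_1^2r^{-2}+O(1)$ so that $\alpha_m=\alpha$. Then
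$$F_l=F_m-\tfrac12r^2(q_l^2-q_m^2)+o(r^2)=\tfrac12q_l^2r^2+(m^2-l^2)r^2+o(r^2).$$
For $l\ne m$ this is compatible with \eqref{F} only if $\alpha_l\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\epsilon_l=\pm1$ be the Rudin--Shapiro signs, so that $|\sum_{l=1}^n\epsilon_le^{ilt}|\les n^{1/2}$ for all $n$ and $t$. Let $U_n$ be given by Lemma~\ref{lem:wells} with $z_l=i\epsilon_l$. Set
$$V^{(0)}=0,\qquad V^{(n)}=V^{(n-1)}+\nu_n^2U_n(\nu_n\,\cdot),$$
with $\nu_n>0$ to be chosen.

We claim that $S^{V^{(n)}}(l\nu_n)\to S^{U_n}(l)$ as $\nu_n\to0$. Let $V^{(n-1)}$ be supported in $B_R$, and let $F(E)$ be the value of $F$ at radius $R$ for this potential at energy $E$. After rescaling, $V^{(n)}$ is $U_n$ plus a potential supported in the ball of radius $r=\nu_nR$. At that radius and $\lambda=l$ we have $F=F(\nu_n^2q_l^2)$, where $q_l^2=l^2-U_n(0)$. The function $F(E)$ is continuous, and by Sturm comparison it is decreasing wherever it is finite. So either $F(\nu_n^2q_l^2)$ has a nonzero, possibly infinite, limit, or it is negative for small $\nu_n$. In both cases \eqref{F} forces the angle at radius $r$ to tend to $0$. This proves the claim.

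Also $\|\la x\ra^{3/2}\nu_n^2U_n(\nu_nx)\|_\infty\to0$ as $\nu_n\to0$. We can therefore choose the $\nu_n$ inductively, so small that $V^{(n)}$ converges in this norm to a potential $V$ with
$$|S_\Theta(l\nu_n)-i\epsilon_l|\le\tfrac12,\qquad1\le l\le n<\infty.$$
We can also arrange that the radii of all the wells in $V$ are at least one, and that any two differ by a factor of at least two. A well of radius $R$ has depth $O(R^{-2})$, so $|V|\les\la x\ra^{-2}$.

Suppose that $W$ is bounded on $L^p$ with $2<p<\infty$. We argue as in de Leeuw's restriction theorem, \cite{dL}. Take $\eta\in C_c^\infty(\R)$ with $\|\eta\|_2=1$, and
$$f(t)=\eta(\eps t)\sum_{l=1}^n\epsilon_le^{il\nu_nt},\qquad g(t)=\eta(\eps t)\sum_{l=1}^ne^{il\nu_nt}.$$
As $\eps\to0$, $\eps\la m(D)f,g\ra\to\sum_l\epsilon_lm(l\nu_n)$, which has imaginary part at least $n/2$. On the other hand $\limsup\eps\|f\|_p\|g\|_{p'}\les n^{1/2+1/p}$. For large $n$ this contradicts Lemma~\ref{lem:transfer}. For $1<p<2$ exchange $f$ and $g$. The cases $p=1,\infty$ follow by interpolation with $L^2$.
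\end{proof}

\section{The endpoints}\label{sec:end}

We now prove Theorem~\ref{thm:end}. We may assume $\beta=2+\gamma$ with $0<\gamma<\frac13$, and we fix $0<\kappa<\gamma$. A kernel is \emph{admissible} if its absolute integrals in each variable are bounded uniformly in the other. It then defines a bounded operator on $L^p$ for $1\le p\le\infty$.

We first describe the zero energy solutions. If $\psi$ is bounded, then $\psi+N(V\psi)$ is constant, and \eqref{multipole} gives $\psi=c+O(|x|^{-\kappa})$. If $c=0$, then $\psi\in\cN_1$ by Lemma~\ref{lem:gap}. For $\psi\in\cN_1$ we have $\int V\psi=0$ and $V\psi\in\cY_{1+\kappa}$, so
\begin{equation}\label{dipole}
\psi=\frac{b(\psi)\cdot x}{|x|^2}+O\big(\|\psi\|\,|x|^{-1-\kappa}\big),\qquad b(\psi)=-\frac1{2\pi}\int yV\psi\,dy .
\end{equation}
Thus $\psi\in L^2$, $b(\psi)=0$ and $\psi\in\cN_2$ are equivalent. In that case $V\psi\in\cY_{2+\kappa}$, and
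\begin{equation}\label{quadrupole}
\psi=|x|^{-2}\Theta_\psi(x/|x|)+O(|x|^{-2-\kappa}).
\end{equation}
The leading term is $-\int n_2(x,y)V\psi(y)\,dy$. So $\Theta_\psi$ is a spherical harmonic of degree two, and $\psi\in L^1$ exactly when $\Theta_\psi=0$.

If there is no s-wave resonance, there is a solution
\begin{equation}\label{logsol}
\psi_0=\log|x|+c+O(|x|^{-\kappa}).
\end{equation}
Indeed, $-\Delta:\cX_\kappa\oplus\operatorname{span}\{1,\log\la x\ra\}\to\cY_\kappa$ has index one, and hence so does $H$. By Green's formula $\cN_1$ annihilates the range of $H$. So the kernel has dimension greater than $\dim\cN_1$, which gives \eqref{logsol}.

We begin with high energies. The first Born term is handled by the following lemma, proved in Section~\ref{sec:ests}.

\begin{lemma}\label{lem:born}
Let $\Omega_1=\int_0^\infty R_0(\lambda)V\Pi(\lambda)\,d\lambda$, and let $\zeta\in C_c^\infty(\R^2)$ equal one near the origin. Then $\Omega_1(I-\zeta(D))$ has an admissible kernel.
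\end{lemma}

\begin{prop}\label{prop:high}
For large $\mu_0$, the operator $\sum_{\mu>\mu_0}W\chi(|D|/\mu)$ is bounded on $L^1$ and on $L^\infty$.
\end{prop}

\begin{proof}
Expand $R_\mu(\lambda)$ in its Born series. By Lemma~\ref{lem:born} we need only consider $\int(R_0V_\mu)^{k+1}\Pi\,\chi\,d\lambda$ with $k\ge1$. Let $r_0,\dots,r_{k+1}$ be the successive distances in the chain $x,y_0,\dots,y_k,w$. By \eqref{bessel} and three integrations by parts, the kernel at $(x,w)$ is at most
$$C^k\sum_\pm\int\la r_0+\dots+r_k\pm r_{k+1}\ra^{-3}\prod_{l=0}^{k+1}r_l^{-1/2}\prod_{l=0}^k|V_\mu(y_l)|\,dy_l .$$
Integration in $x$ replaces the first factor and $r_0^{-1/2}$ by $O(1+r_1^{1/2}+\dots+r_{k+1}^{1/2})$. Each resulting term retains at least $k$ of the factors $r_l^{-1/2}$. Now integrate in $y_0,\dots,y_k$ in turn, using
$$\|V_\mu\|_1\les1,\qquad\sup_x\int|V_\mu(y)|\,|x-y|^{-1/2}\,dy\les\mu^{-1/2}.$$
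The result is $O(C^k\mu^{-k/2})$, and the integral in $w$ is symmetric. This is summable over $k\ge1$ and dyadic $\mu>\mu_0$.
\end{proof}

Let $L^r_u$ denote the space with norm $\sup_j\|\one_jf\|_r$.

\begin{prop}\label{prop:low}
For $\mu\le\mu_0$, the operators $(W_\mu-I)\chi(|D|)$ are bounded on $L^1$ and from $L^\infty$ to $L^2_u$. If there is an s-wave resonance and no p-wave resonance, both norms are $O(\mu^c)$ for some $0<c\le\kappa$.
\end{prop}

\begin{proof}
Put $\eps_\mu=\int\|E_\mu\varphi_z\|_{Z_\delta}\,dz$, which is finite for small $\delta$ by \eqref{Ephi}. By Proposition~\ref{prop:wiener}, $\int\|F_\mu\|_{\cA^{1/2}(Z_0)}\,dz\les\eps_\mu$. By \eqref{bessel}, the kernel of $\cK\chi_n(|D|)$ is at most
$$C|x|^{-1/2}\la w\ra^{-1/2}\sum_\pm\la|x|\pm|w|+n\ra^{-3}.$$
Its integral in $x$ is $O(\la n\ra^{1/2})$, and its integral in $w$ is $O(\la n\ra^{1/2}(1+|x|^{-1/2}))$. Since $Z_0\subset L^1\cap L^2$, the term $-(\lambda^2-i)^2R_0$ of $A_0$ contributes to $\Omega[F_\mu]$ an admissible kernel of size $O(\eps_\mu)$. By \eqref{wavekernel}, the term $-(\lambda^2-i)$ contributes an operator of norm $O(\eps_\mu)$ from $L^1$ or $L^\infty$ to $Z_0$. So both norms are $O(\eps_\mu)$.

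Now let $\psi_s$ be an s-wave resonance with limit one, and suppose $\cN_1=\cN_2$. By interior estimates, $\Psi=\psi_s(\cdot/\mu)$ satisfies
\begin{equation}\label{Psi}
|\Psi-1|+(\mu+|x|)|\nabla\Psi|\les\mu^\kappa(\mu+|x|)^{-\kappa}.
\end{equation}
It suffices to show that $\|E_\mu\varphi_z\|_2\les\mu^\kappa$ for $\mu\le\mu_1$, uniformly in $z$. A weighted geometric mean with \eqref{Ephi} then gives $\eps_\mu\les\mu^c$.

Let $g=G_0\varphi_z$. Then $(H_\mu-i)(\Psi g)=\varphi_z+f$ with $f=(\Psi-1)\varphi_z-2\nabla\Psi\cdot\nabla g$, so
$$E_\mu\varphi_z=(\Psi-1)g-G_\mu f .$$
By \eqref{Psi}, the first term is $O(\mu^\kappa)$ in $L^2$, and $\|f\|_{L^{3/2}(B_1)}+\|f\|_{L^2(|x|>1)}\les\mu^\kappa$. Let $\|h\|_2=1$ and $w=G_\mu^*h$. Apply Lemma~\ref{lem:zero} to $\theta w$ with $a=\frac12$, and use \eqref{findim}. This gives $w=\psi(\cdot/\mu)+w'$, where $\psi\in\cN_2$, $\|\psi\|\les\mu^{-1}$, and $w'$ is bounded in $L^2(\R^2)$ and in $L^3(B_1)$. Hence $\la f,w'\ra=O(\mu^\kappa)$. Since $H_\mu\psi(\cdot/\mu)=0$,
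$$|\la f,\psi(\cdot/\mu)\ra|=|\la i\Psi g+\varphi_z,\psi(\cdot/\mu)\ra|\les\|\psi(\cdot/\mu)\|_{4/3}\les\mu^{1/2}.$$
Thus $\|G_\mu f\|_2\les\mu^\kappa$.
\end{proof}

In the remaining configurations the scattering matrix has a logarithmic singularity at zero.

\begin{prop}\label{prop:log}
Suppose that there is a p-wave resonance, or that there is no s-wave resonance. Then for some $\Theta$ of degree zero or one, $T_\Theta(\mu)\log(1/\mu)\to1$ as $\mu\to0$.
\end{prop}

\begin{proof}
Let $\ell=\log(1/\mu)$, $e=e_1$ and $v=e-R_\mu(1)V_\mu e$. Then
$$T_\Theta(\mu)=\int V_\mu ve,\qquad H_\mu v=v,\qquad v=e-R_0(1)V_\mu v.$$
By \eqref{RVe} and Proposition~\ref{prop:lap}, $v$ is bounded in $L^{2,-\sigma}$. For $\psi\in\cN_1$ write $\psi^\mu=\mu^{-1}\psi(\cdot/\mu)$, so that
\begin{equation}\label{psimu}
\psi^\mu=b(\psi)\cdot x/|x|^2+O\big(\mu^\kappa\|\psi\|\,|x|^{-1-\kappa}\big).
\end{equation}
Lemma~\ref{lem:zero} gives $\theta v=\phi^\mu+\rho$, where $\phi\in\cN_1$ depends on $\mu$ and $|\rho|\les|x|^{-1/4}$. Define
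$$B(w,\Psi)=\int w\,(\theta\Psi+[\Delta,\theta]\Psi).$$
By Green's formula, $B(v,\Psi)=0$ whenever $H_\mu\Psi=0$.

Take $\Psi=\bar\phi^\mu$. Using \eqref{findim} and \eqref{dipole} for the first inequality, and $B(v,\Psi)=0$ with \eqref{psimu} for the second, we get
$$\|\phi\|^2+\ell\,|b(\phi)|^2\les\int_{B_2}|\phi^\mu|^2\les|b(\phi)|+\mu^\kappa\|\phi\|.$$
So $\|\phi\|\to0$, and $\|\phi\|\les\mu^\kappa$ if there is no p-wave resonance.

Next write $V_\mu v=V_\mu\phi^\mu+V_\mu\rho+V_\mu(1-\theta)v$. The last term is $O(\mu^\gamma)$ in $L^{2,\sigma}$, and $\int\min(|y|,1)|V_\mu\rho|\les\mu^\gamma$. The first term has integral zero and first moment $-2\pi b(\phi)$. It also satisfies $\int|y|^{1+\nu}|V_\mu\phi^\mu|\les\mu^\nu\|\phi\|$ for $\nu=0,\kappa$. Let $t=\int V_\mu\rho$ and $\Gamma=R_0(1)(\cdot,0)$. Since $\|\Gamma(\cdot-y)-\Gamma\|_{L^{3/2}(B_2)}\les\min(|y|,1)$, we obtain
\begin{align}
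v&=e-t\Gamma+O(\|\phi\|+\mu^\kappa)\quad\text{in }L^{3/2}(B_2),\label{vexp}\\
T_\Theta(\mu)&=te(0)-2\pi\nabla e(0)\cdot b(\phi)+O(\mu^\kappa).\label{Texp}
\end{align}
In particular $t=O(1)$.

Suppose first that there is no resonance of either kind. Take $\Theta=(2\pi)^{-1/2}$, and $\Psi=\psi_0(\cdot/\mu)=\ell+c+\log|x|+O((\mu/|x|)^\kappa)$ from \eqref{logsol}. Integration by parts gives $B(e,1)=0$, $B(e,\log|x|)=-2\pi e(0)$ and $B(\Gamma,1)=-1$. By \eqref{vexp},
$$0=B(v,\Psi)=-2\pi e(0)+t(\ell+O(1))+O(\ell\mu^\kappa).$$
Hence \eqref{Texp} gives $\ell\,T_\Theta(\mu)\to2\pi e(0)^2=1$.

Suppose next that $\psi$ is a real p-wave resonance, normalized so that $b=b(\psi)$ has $\pi|b|^2=1$. Take $\Theta(\omega)=b\cdot\omega$, so that $e(0)=0$ and $\nabla e(0)=b/2$. On $B_2$ we have $|v-\phi^\mu|\les|x|^{-1/4}$. By \eqref{vexp} and interpolation, $v-\phi^\mu=e-t\Gamma+o(1)$ in $L^3(B_2)$. By \eqref{psimu}, $\psi^\mu\to\psi_\infty=b\cdot x/|x|^2$ in $L^{3/2}(B_2)$, and in $C^1$ away from the origin. Now $B(\Gamma,\psi_\infty)=0$ by symmetry, and $B(e,\psi_\infty)=2\pi b\cdot\nabla e(0)=1$. Also $B(\phi^\mu,\psi^\mu)=\pi\ell\,b\cdot b(\phi)+O(\|\phi\|)$ by \eqref{dipole}. Therefore
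$$0=B(v,\psi^\mu)=1+\pi\ell\,b\cdot b(\phi)+o(1),$$
and \eqref{Texp} again gives $\ell\,T_\Theta(\mu)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
Suppose that $W$ is bounded on $L^1$ or on $L^\infty$. By Lemma~\ref{lem:transfer}, $T_\Theta\one_{(0,\infty)}$ is the Fourier transform of a finite measure. Taking its odd part, and using that $\int_\eps^1\sin(\lambda t)\,d\lambda/\lambda$ is uniformly bounded, we see that $\int_\eps^1T_\Theta(\lambda)\,d\lambda/\lambda$ stays bounded as $\eps\to0$. By Proposition~\ref{prop:log}, there must be an s-wave resonance and no p-wave resonance. We assume this from now on. Then $W$ is bounded on $L^1$ by Propositions~\ref{prop:high} and \ref{prop:low}, which proves i).

The same propositions and interior estimates show that the frequencies $\mu>\mu_1$ contribute a bounded operator on $L^\infty$. Let $\mu\le\mu_1$, and let $u\in L^2$ with $\|u\|_\infty\le1$. Put $g=\chi(|D|)u$ and $d=W_\mu g-\Psi g$, with $\Psi$ as in \eqref{Psi}. Then
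$$H_\mu d=(W_\mu-I)H_0g+(1-\Psi)H_0g+2\nabla\Psi\cdot\nabla g .$$
By Proposition~\ref{prop:low} and \eqref{Psi}, $d$ and $H_\mu d$ are $O(\mu^c)$ in $L^{3/2}_u$. Interior estimates, and Lemma~\ref{lem:zero} for $\theta d$ with $a=c/2$ and $r=\frac32$, give
\begin{equation}\label{Linf}
\begin{gathered}
W_\mu g=\Psi g+\psi(\cdot/\mu)+\rho+(1-\theta)d,\qquad\psi\in\cN_2,\\
|\rho|\les\mu^c(\mu+|x|)^{-c/2},\qquad|(1-\theta)d|\les\mu^c .
\end{gathered}
\end{equation}
Undo the scaling and sum over $\mu'\le\mu\le\mu_1$. We find that $W\sum\chi(|D|/\mu)u$ is the sum of $\psi_s\sum\chi(|D|/\mu)u$, an element of $\cN_2$, and a remainder. The first and last of these are bounded in $L^\infty$ uniformly in $\mu'$. If $\cN_2\subset L^1$, then $P_0$ is bounded on $L^\infty$. Applying $I-P_0$ and letting $\mu'\to0$ shows that $W$ is bounded on $L^\infty$.

Finally, suppose that a real $\phi\in\cN_2$ has $\Theta_\phi\ne0$. The Fourier transform of $\mathrm{p.v.}\,|x|^{-2}\Theta_\phi$ is a nonzero multiple of $\Theta_\phi(\xi/|\xi|)$. So there is a Schwartz function $g=\chi(|D|)u$, equal to a radial function times $\Theta_\phi$, with $\int g\,|x|^{-2}\Theta_\phi=1$. Since $g(0)=0$, the sums $f=\sum_{\mu'\le\mu\le\mu_1}\cD_\mu g$ are uniformly bounded. By \eqref{Linf},
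$$Wf=\psi_sf+\tilde\psi+\sum_\mu\cD_\mu\big(\rho+(1-\theta)d\big),\qquad\tilde\psi\in\cN_2,$$
and $Wf-\tilde\psi$ is uniformly bounded.

Pair this identity with $\phi$, noting that $\mu^{-2}|\phi(x/\mu)|\les(\mu+|x|)^{-2}$. Here $\|d\|_2\les1$, so $\|(1-\theta)d\|_4\les\mu^{c/2}$. The last sum therefore contributes $O(\sum\mu^{c/2})=O(1)$. By \eqref{quadrupole} and dominated convergence, $\la\psi_s\cD_\mu g,\phi\ra\to1$ as $\mu\to0$. Since $\la Wf,\phi\ra=0$, it follows that $|\la\tilde\psi,\phi\ra|\to\infty$ as $\mu'\to0$. As $\cN_2$ is finite dimensional, $\|\tilde\psi\|_\infty\to\infty$, and so $\|Wf\|_\infty\to\infty$.
\end{proof}

\section{Integral estimates}\label{sec:ests}

It remains to prove Lemmas~\ref{lem:E}, \ref{lem:sum} and \ref{lem:born}.

\begin{proof}[Proof of Lemma~\ref{lem:E}]
We use the argument of Combes and Thomas, \cite{CT}, with a weight that is constant near the origin. Let $h$ be real, bounded and constant on $B_1$, with $|\nabla h|\le c\le1$. Let $u=G_\mu f$. The imaginary part of $\la(H_\mu-i)u,e^{2h}u\ra=\la f,e^{2h}u\ra$ gives
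$$\|e^hu\|_2\le\|e^hf\|_2+2c\|e^h\nabla u\|_{L^2(|x|>1)}.$$
By interior estimates, the last norm is $O(\|e^hu\|_2+\|e^hf\|_2)$ uniformly in $\mu$. So $\|e^hu\|_2\les\|e^hf\|_2$ for small $c$. Let $h$ be a truncation of $c$ times the distance to $k$, measured with $B_1$ collapsed to a point. This proves the bound for $G_\mu$. The bound for $E_\mu$, with a smaller $c$, follows from the identity
$$E_\mu=G_\mu\theta-\theta G_0-G_\mu\big((1-\theta)V_\mu+[\Delta,\theta]\big)G_0,$$
since $|(1-\theta)V_\mu|\les\la x\ra^{-\beta}$ in both cases.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
For i), a finite sum $\sum m_\mu(D/\mu)$ has norm $O(1)$ on $L^2$. By Bernstein's inequality $\|\nabla\check m_\mu\|_1\les B$. So the kernel $k$ of the sum satisfies
$$\int_{|x|>2|h|}|k(x-h)-k(x)|\,dx\les B\sum_\mu\min\big(\mu|h|,(\mu|h|)^{-\eps}\big)\les B .$$
The sum is therefore of weak type $(1,1)$ with constant $O(B)$. Marcinkiewicz interpolation and duality give the claim.

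For ii), let $E$ and $F$ be sets of finite measure. By scaling,
$$|\la\cD_\mu T_\mu\cD_\mu^{-1}\one_E,\one_F\ra|\les|E|^{1/p}|F|^{1/p'}(\mu^2|F|)^{1/p-1/q}.$$
Use some $q>p$ when $\mu^2|F|\le1$, and some $q<p$ otherwise. Summing in $\mu$ gives restricted weak type $(p,p)$ for every $p$ in the interval. Interpolation gives strong type.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:born}]
As in \cite{CMY}, we subtract from $V$ a fixed potential with the same integral. The mean zero case goes back to \cite{Y99}.

Put $r=|x-w|$ and $\omega=(x-w)/r$. Since $\Omega_1=\int V(y)\tau_y\cK\tau_{-y}\,dy$, formula \eqref{K} gives
$$\Omega_1(x,w)=\frac{L((x+w)\cdot\omega,\omega)}r,\qquad L(t,\omega)=-\frac1{4\pi^2}\int\frac{V(y)\,dy}{t-2y\cdot\omega+i0}.$$
Up to scaling, $L(\cdot,\omega)$ is the Cauchy transform of the Radon transform $s\mapsto\int_{y\cdot\omega=s}V$, which is $O(\la s\ra^{-1-\gamma})$. If $\int V=0$, this function has mean zero. It then lies in the Hardy space $H^1(\R)$ uniformly in $\omega$, so $\|L(\cdot,\omega)\|_1\les1$. Now $(x+w)\cdot\omega=2w\cdot\omega+r=2x\cdot\omega-r$. Polar coordinates centered at $w$ or at $x$ show that $\Omega_1$ is admissible.

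By linearity it remains to treat $V=\la y\ra^{-3}$. Its Radon transform is $2/(1+s^2)$, so $\Omega_1(x,w)$ is a constant multiple of
$$k(x,w)=\big(|x|^2-|w|^2+2i|x-w|\big)^{-1}.$$
The kernel $\tilde k(x,w)=\la w\ra^{1/2}|k(x,w)|^{3/2}$ is admissible. Indeed,
$$\int|k|^{3/2}\,dx\les\int_{S^1}\int_0^\infty\frac{dr\,d\omega}{r^{1/2}\la r+2w\cdot\omega\ra^{3/2}}\les\int_{S^1}\frac{d\omega}{\la w\cdot\omega\ra^{1/2}}\les\la w\ra^{-1/2}.$$
For the integral in $w$, use $\la w\ra^{1/2}\les\la x\ra^{1/2}+r^{1/2}$ and polar coordinates centered at $x$.

The inequality $|z_1^{-1}-z_2^{-1}|\les|z_1-z_2|^{1/2}\min(|z_1|,|z_2|)^{-3/2}$ now gives
$$|k(x,w)-k(x,w+h)|\les\la h\ra^2\big(\tilde k(x,w)+\tilde k(x,w+h)\big).$$
The kernel of $\Omega_1(I-\zeta(D))$ is a multiple of $\int\check\zeta(h)\big(k(x,w)-k(x,w+h)\big)\,dh$. Since $\check\zeta$ is a Schwartz function, this kernel is admissible.
\end{proof}

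\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975), 151--218.

\bibitem{Bec} M. Beceanu, \emph{Structure of wave operators for a scaling-critical class of potentials}, Amer. J. Math. 136 (2014), 255--308.

\bibitem{BS} M. Beceanu and W. Schlag, \emph{Structure formulas for wave operators}, Amer. J. Math. 142 (2020), 751--807.

\bibitem{Bou} J. Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I Math. 301 (1985), 499--502.

\bibitem{Car} A. Carbery, \emph{Variants of the Calder\'on--Zygmund theory for $L^p$-spaces}, Rev. Mat. Iberoamericana 2 (1986), 381--396.

\bibitem{CMY} H. Cheng, C. Miao and X. Yao, \emph{Endpoint mapping properties of wave operators for two-dimensional Schr\"odinger operators}, preprint (2026), arXiv:2608.30602.

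\bibitem{CT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.

\bibitem{CoMY} H. D. Cornean, A. Michelangeli and K. Yajima, \emph{Two-dimensional Schr\"odinger operators with point interactions: threshold expansions, zero modes and $L^p$-boundedness of wave operators}, Rev. Math. Phys. 31 (2019), 1950012.

\bibitem{dL} K. de Leeuw, \emph{On $L_p$ multipliers}, Ann. of Math. 81 (1965), 364--379.

\bibitem{EGG} M. B. Erdo\u gan, M. Goldberg and W. R. Green, \emph{On the $L^p$ boundedness of wave operators for two-dimensional Schr\"odinger operators with threshold obstructions}, J. Funct. Anal. 274 (2018), 2139--2161.

\bibitem{HT} A. Hoshiya and K. Taira, \emph{Modified wave operators are unbounded on $L^p$ for $p\neq2$}, preprint (2026), arXiv:2609.29729.

\bibitem{JN} A. Jensen and G. Nenciu, \emph{A unified approach to resolvent expansions at thresholds}, Rev. Math. Phys. 13 (2001), 717--754.

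\bibitem{JY} A. Jensen and K. Yajima, \emph{A remark on $L^p$-boundedness of wave operators for two-dimensional Schr\"odinger operators}, Comm. Math. Phys. 225 (2002), 633--637.

\bibitem{McO} R. C. McOwen, \emph{The behavior of the Laplacian on weighted Sobolev spaces}, Comm. Pure Appl. Math. 32 (1979), 783--795.

\bibitem{MSZ} C. Miao, X. Su and J. Zheng, \emph{The $W^{s,p}$-boundedness of stationary wave operators for the Schr\"odinger operator with inverse-square potential}, Trans. Amer. Math. Soc. 376 (2023), 1739--1797.

\bibitem{See} A. Seeger, \emph{Some inequalities for singular convolution operators in $L^p$-spaces}, Trans. Amer. Math. Soc. 308 (1988), 259--272.

\bibitem{Yaf} D. R. Yafaev, \emph{Mathematical Scattering Theory: Analytic Theory}, Amer. Math. Soc., Providence, 2010.

\bibitem{Y95} K. Yajima, \emph{The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators}, J. Math. Soc. Japan 47 (1995), 551--581.

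\bibitem{Y99} K. Yajima, \emph{$L^p$-boundedness of wave operators for two-dimensional Schr\"odinger operators}, Comm. Math. Phys. 208 (1999), 125--152.

\bibitem{Y22} K. Yajima, \emph{The $L^p$-boundedness of wave operators for two dimensional Schr\"odinger operators with threshold singularities}, J. Math. Soc. Japan 74 (2022), 1169--1217.

\end{thebibliography}

\end{document}
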